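# Minimal networks in the affine building, by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and O'Dorney conjectured a min–max formula for the tropicalized Fock–Goncharov functions. They proved it for three "close" lattices and for lattices in one apartment. Le then proved it in general, using Rado's theorem and an extension of the Kuhn–Munkres algorithm. We give a short proof of the general formula that uses no matching theorem, no induction and no iterative procedure. We add one arbitrary lattice, write down a minimizer in closed form, and verify it by Cramer's rule. Both theorems of Le and O'Dorney, including their list of eight candidate minimizers, can be read off from the closed form.

## 1. Introduction

### Notation

Let $\mathcal O$ be a discrete valuation ring with uniformizer $t$, fraction field $\mathcal K$ and valuation $\operatorname{val}$. In [LO], $\mathcal O$ is $\mathbb R[[t]]$ or $\mathbb C[[t]]$. A *lattice* is a finitely generated $\mathcal O$-submodule of $\mathcal K^n$ that spans $\mathcal K^n$; it is free of rank $n$. Put $E=\mathcal O^n$. The *apartment* of a basis $x_1,\dots,x_n$ of $\mathcal K^n$ is the set of lattices $\bigoplus_r t^{c_r}\mathcal O x_r$ with $c_r\in\mathbb Z$.

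For lattices $M_1,\dots,M_n$ define the integer
$$F(M_1,\dots,M_n)=\max\{-\operatorname{val}\det(v_1,\dots,v_n): v_j\in M_j\}.$$
The function $F$ is symmetric and is monotone under inclusion. Multiplying one argument by $t^a$ lowers it by $a$. By multilinearity, the maximum is attained with each $v_j$ in any prescribed basis of $M_j$.

For nonnegative integers $i_1,\dots,i_k$ with sum $n$, let $f_{i_1,\dots,i_k}(L_1,\dots,L_k)$ be the value of $F$ on the list in which $L_s$ occurs $i_s$ times. This is the function $f^t_{i_1,\dots,i_k}$ of [LO]. In particular, $f_n(P)$ is $-\operatorname{val}\det$ of any basis of $P$.

Fix the lattices $L_s$ and the weights $i_s$, and put
$$f=f_{i_1,\dots,i_k}(L_1,\dots,L_k),\qquad 
\Phi(P)=\sum_{s=1}^k f_{i_s,\,n-i_s}(L_s,P)-(k-1)f_n(P).$$
Note that $\Phi(tP)=\Phi(P)$. Up to an additive constant, $\Phi(P)$ is the weighted length of the network joining $P$ to $L_1,\dots,L_k$ in the affine building (see Section 4). An index with $i_s=0$ can be deleted without changing $f$ or $\Phi$, so we assume that all $i_s\ge1$.

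### The result

**Theorem.** *We have $f=\min_P\Phi(P)$, the minimum being over all lattices. More precisely:*

**(a)** *$\Phi(P)\ge f$ for every lattice $P$.*

**(b)** *Let $Q$ be any lattice. Let $g_s$ be the value of $F$ on the list defining $f$, with one copy of $L_s$ replaced by $Q$. Then $\Phi(P_Q)=f$, where*
$$P_Q=Q+\sum_{s=1}^k t^{\,f-g_s}L_s. \tag{1}$$

**(c)** *If $E\subseteq L_s\subseteq t^{-1}E$ for all $s$, the minimum is attained at $E+\sum_{s\in S}L_s$ for some $S\subseteq\{1,\dots,k\}$.*

**(d)** *If all the $L_s$ lie in one apartment, the minimum is attained in that apartment.*

For three lattices $L,M,N$, part (c) says that one of
$$tE,\quad L,\quad M,\quad N,\quad L+M,\quad L+N,\quad M+N,\quad L+M+N$$
is a minimizer. This is the theorem of [LO, §3.1]. Part (d) is the theorem of [LO, §3.2]. (The coefficient $n-1$ printed in that statement should be $k-1$, as in [LO, §4]; the proof there reduces to $k=n$.)

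### Previous work

Le and O'Dorney [LO] conjectured that $f=\min\Phi$. They proved (c) for $k=3$ using the classification of representations of the $D_4$ quiver, max-flow/min-cut and a case analysis. They also showed that the first two tools can be replaced by a linear version of König's theorem, deduced from Rado's theorem on independent representatives [R]. They derived (d) from the Kuhn–Munkres theorem.

Le [L, §§3–4] proved the full conjecture, and his is the simplest previous proof I know. It starts with an arbitrary lattice $P$ and applies the linear König theorem to the subspaces of $P/tP$ determined by the $L_s$. It then modifies $P$ along a deficient family of these subspaces, shows that the objective improves, and iterates. Early and Lam [EL] use Le's theorem in their recent work on tropical Grassmannians. Related duality theorems appear in Murota's valuated matroid intersection [M] and in Hirai's work on degrees of determinants [H].

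### What is new

The equality $f=\min\Phi$ is due to Le. The contribution here is the proof, together with the closed formula (1), which to my knowledge is new.

The chain consisting of Rado's theorem, the linear König theorem and the improvement algorithm is replaced by the single lemma of Section 2. That lemma uses two facts: Cramer's rule, and that a nonzero polynomial over an infinite field takes a nonzero value. No result from the references is used.

Some ingredients have precedents. That generic vectors attain $F$ is observed in [L]. For lattices in one apartment, the numbers $f$ and $g_s$ are tropical Cramer determinants, and our rescaling is that of the tropical Cramer rule [RST, AGG]. In the assignment problem, the use of marginal values as optimal dual variables goes back at least to Leonard [Leo]. A Radon theorem for $n+1$ rescaled lattices in one apartment is proved in [KKMT]. Our lemma needs no common apartment.

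## 2. A lemma on $n+1$ lattices

**Lemma.** *Let $N_0,\dots,N_n$ be lattices such that $F$ takes the same value $m$ on every $n$ of them. Then $f_n(N_0+\dots+N_n)=m$.*

*Proof.* Assume first that the residue field $\mathcal O/t\mathcal O$ is infinite, as it is in [LO].

*Step 1: there are vectors $w_j\in N_j$, for $0\le j\le n$, any $n$ of which have determinant of valuation $-m$.*

Fix a basis of each $N_j$, and regard the coordinates of $w_j$ in that basis as variables. For each $j$, the expression $t^m\det(w_l:l\ne j)$ is a polynomial in these variables. Its coefficients are $t^m$ times determinants of basis vectors, so by hypothesis they lie in $\mathcal O$ and at least one is a unit. The product of these $n+1$ polynomials is therefore nonzero modulo $t$. Choose a point over the residue field at which it does not vanish, and lift that point to $\mathcal O$.

*Step 2: any $n$ of the $w_j$ form a basis of $N_0+\dots+N_n$.*

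Let $P_j$ be the lattice with basis $(w_l:l\neq j)$, and let $x\in N_j$. By Cramer's rule, the coefficient of $w_l$ in the expansion of $x$ in this basis is
$$\pm\frac{\det(x,\ w_r:r\ne j,l)}{\det(w_r:r\ne j)}.$$
The numerator uses one vector from each lattice other than $N_l$, so its valuation is at least $-m$. The denominator has valuation exactly $-m$. Thus every coefficient lies in $\mathcal O$, and
$$N_j\subseteq P_j.$$

In particular $w_j\in P_j$, so $P_j=\mathcal Ow_0+\dots+\mathcal Ow_n$ does not depend on $j$. This lattice contains every $N_j$ and is contained in their sum, so it equals their sum. By Step 1, $f_n(N_0+\dots+N_n)=m$.

*Finite residue fields.* Let $\mathcal O'$ be the localization of $\mathcal O[z]$ at the prime ideal $(t)$. It is a discrete valuation ring with uniformizer $t$ and infinite residue field. Replacing lattices by their $\mathcal O'$-spans preserves sums. It also preserves $F$, which can be computed on bases. So the lemma over $\mathcal O'$ gives the lemma over $\mathcal O$. ∎

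## 3. Proof of the Theorem

**(a)** Write all vectors in coordinates with respect to a basis of $P$. This subtracts $f_n(P)$ from every value of $-\operatorname{val}\det$. Take a matrix attaining $f$, with a block of $i_s$ columns from $L_s$ for each $s$.

Each $i_s\times i_s$ minor of block $s$ is, up to sign, the determinant of that block completed by $n-i_s$ basis vectors of $P$. So $-\operatorname{val}$ of the minor is at most $f_{i_s,n-i_s}(L_s,P)-f_n(P)$. By Laplace expansion, the full determinant is a signed sum of products of such minors, one from each block. Hence
$$f-f_n(P)\le\sum_{s=1}^k\bigl(f_{i_s,n-i_s}(L_s,P)-f_n(P)\bigr),$$
which says that $f\le\Phi(P)$.

**(b)** Put
$$a_s=f-g_s,\qquad A=\sum_s i_sa_s,\qquad L_s'=t^{a_s}L_s,\qquad P=P_Q.$$
Consider the list of $n+1$ lattices consisting of $Q$ and $i_s$ copies of each $L'_s$. Their sum is $P$.

If we omit $Q$, then $F$ takes the value $f-A$. If we omit one copy of $L_s'$, it takes the value $g_s-(A-a_s)$, which is again $f-A$. The Lemma gives
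$$f_n(P)=f-A. \tag{2}$$
Since $L_s'\subseteq P$, monotonicity gives
$$f_{i_s,n-i_s}(L_s,P)=f_{i_s,n-i_s}(L'_s,P)+i_sa_s\le f_n(P)+i_sa_s.$$
Summing over $s$ yields $\Phi(P)\le f_n(P)+A=f$. By (a), equality holds.

**(c)** Take $Q=E$. Since $tL_s\subseteq E\subseteq L_s$, we have $f-1\le g_s\le f$. So each summand $t^{f-g_s}L_s$ in (1) is either $L_s$ or $tL_s$. Those of the second kind are contained in $E$ and can be dropped.

**(d)** Take $Q=L_1$. An apartment is closed under sums and under multiplication by powers of $t$, so it contains $P_Q$. ∎

## 4. Complements

These remarks are not needed for the proof.

**The metric form.** Given lattices $P$ and $L$, the elementary divisor theorem provides a basis $x_1,\dots,x_n$ of $P$ and integers $\mu_1\ge\dots\ge\mu_n$ such that the vectors $t^{-\mu_r}x_r$ form a basis of $L$. The coweight-valued distance is $d(P,L)=\mu$. Its pairing with the fundamental weight $\omega_i$ of $SL_n$ is
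$$\omega_i\cdot d(P,L)=\mu_1+\dots+\mu_i-\frac in(\mu_1+\dots+\mu_n).$$
Computing $F$ on these bases gives
$$f_{i,n-i}(L,P)=f_n(P)+\mu_1+\dots+\mu_i\qquad(0\le i\le n).$$
Therefore
$$\sum_s\omega_{i_s}\cdot d(P,L_s)=\Phi(P)-\sum_s\frac{i_s}{n}f_n(L_s).$$
Points of the affine Grassmannian of $SL_n$ have $f_n(L_s)=0$, and for them the Theorem reads
$$f_{i_1,\dots,i_k}(L_1,\dots,L_k)=\min_P\sum_s\omega_{i_s}\cdot d(P,L_s).$$
This is the strong form of the conjecture in [LO], with $P$ ranging over all vertices of the building, as in [L]. No positivity assumption is needed.

**An optimal basis.** By (2), any $n$ vectors attaining $f_{i_1,\dots,i_k}(L'_1,\dots,L'_k)$ form a basis of $P_Q$. This recovers the basis statement in [L, Theorem 3.1]. It also shows that the summand $Q$ in (1) is redundant, so $Q$ serves only to determine the exponents.

**The classical duality statements.** The optimal cut and the optimal potentials, which [LO] obtains from combinatorial theorems, are both instances of (2).

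In case (c), take $Q=E$, and put $U_s=L_s/E$ and $S=\{s:g_s=f\}$. Then (2) reads
$$f=\dim\sum_{s\in S}U_s+\sum_{s\notin S}i_s,$$
which is the minimum cut of [LO, §3.1].

In case (d), take $k=n$ and $L_s=\bigoplus_r t^{-c_{sr}}\mathcal Oe_r$, where $e_1,\dots,e_n$ is the standard basis. Then $f$ is the largest transversal sum of the integer matrix $(c_{sr})$. Write $P_Q=\bigoplus_r t^{-b_r}\mathcal Oe_r$. The inclusions $L'_s\subseteq P_Q$ say that $a_s+b_r\ge c_{sr}$, and (2) says that $\sum_s a_s+\sum_r b_r=f$. This is the Kuhn–Munkres duality theorem for integer matrices.
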